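\documentclass{amsart}

\title{A characterization of the elliptic interpolation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
The $BC_n$-symmetric elliptic biorthogonal functions are built from interpolation functions. These satisfy an overdetermined system of vanishing conditions, attached to an array of nodes and an array of poles. We show that the vanishing conditions alone force the elliptic curve. In any number $n\geq 2$ of variables and any degree $m\geq 5$, a nondegenerate pair of arrays admits interpolation functions if and only if it is of monomial type, of Schur type, or parametrized by an elliptic curve or one of four degenerations of it. This is the analogue for rational functions of Okounkov's characterization of the interpolation Macdonald polynomials. We also show that if nodes may coincide with poles there is a further family, larger than all five families of Rains, and we give its interpolation functions as determinants.
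\end{abstract}

\maketitle

In \cite{vdBR} van de Bult and Rains degenerate the multivariate elliptic biorthogonal functions of \cite{RainsBCn} and \cite{Rainstrafo}. They obtain a scheme which contains the Koornwinder and Macdonald polynomials. Each member of this scheme is expanded in limits of the elliptic interpolation functions $R^{*(n)}_\lambda$ of \cite{CG} and \cite{RainsBCn}. One would like to know whether the elliptic functions are the only possible starting point. Could there be other interpolation functions with the same vanishing properties, at the top of a different scheme?

For polynomials the answer is due to Okounkov \cite{Okchar}. Symmetric Newton interpolation polynomials exist for any sufficiently generic grid of nodes. Only for special grids, called perfect, does the polynomial of index $\lambda$ vanish at all partitions not containing $\lambda$. Okounkov proved that the perfect grids are those of the factorial monomial functions, the factorial Schur functions, and the $BC_n$ interpolation Macdonald polynomials of \cite{OkBC}, together with a short list of degenerate cases. A variant for a different kind of grid was treated by Korotkikh \cite{Kor}.

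To reach the elliptic level, Rains \cite{RainsBCn} replaced the grid by a bigrid, which consists of an array of nodes and an array of poles. He constructed five families of perfect bigrids, named monomial, Schur, Cauchy, delta and elliptic. He also described degenerations of the elliptic family, and showed that this family is open in the space of perfect bigrids. The last result is local: it excludes extra parameters, but not other families. We know of no global classification.

In this article we classify the perfect bigrids which are nondegenerate. This means that they are regular in the sense of \cite{RainsBCn} and that no node is a pole. The result, Theorem \ref{thmmain}, is that with at least two rows and five columns such a bigrid is monomial, Schur, or of the form
\[
a_{ij}=\varphi(a+jq-it),\qquad b_{ij}=\varphi(b+jq-it).
\]
Here $\varphi$ is a function of degree two on an elliptic curve, or on one of four degenerations of it. No curve, group law or difference equation is assumed.

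The Cauchy and delta bigrids have nodes which are poles, so one might hope that the five families are complete without any restriction on such coincidences. This is false. Theorem \ref{thminterlacing} gives a sixth family, with more parameters than any of the five. We do not classify the bigrids in which nodes meet poles, nor those with fewer than five columns.

The main step is to find the curve. In two variables we attach to the interpolation polynomials a single sequence of numbers $\xi_k$. The symmetry of the polynomials identifies cross-ratios of the bigrid with cross-ratios of this sequence. Comparing the two gives a conic in the symmetric square of $\PP^1$, passing through all pairs of horizontal neighbors. The passage from such a conic to elliptic functions goes back to Euler; see \cite{SZ} and \cite{Magnus} for its role in univariate rational interpolation.

Section \ref{secnot} fixes notation, and Section \ref{secbigrids} contains the definitions and the main theorem. We construct the conic in Section \ref{secstrips}, compare different rows in Section \ref{secrows}, and finish the proof in Section \ref{secproof}. The new family is the subject of Section \ref{secinterlacing}. The appendix parametrizes the curves that occur.

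\section{Notation}\label{secnot}

\subsection{Partitions and symmetric polynomials}

We write $\lambda\subset m^n$ if the partition $\lambda$ has at most $n$ parts, all at most $m$. The conjugate partition is $\lambda'$. Let $\Lambda^m_n$ be the space of symmetric polynomials in $z_1,\ldots,z_n$ of degree at most $m$ in each variable. Its dimension is the number of $\lambda\subset m^n$. We regard its elements as forms on $(\PP^1)^n$, so that M\"obius transformations act on it. We may therefore assume that any given finite set of points avoids $\infty$.

Put $\ell_c=\prod_i(c-z_i)$. An element of $\Lambda^m_n$ which vanishes for $z_n=c$ lies in $\ell_c\Lambda^{m-1}_n$. The following lemma is standard, cf.\ \cite{Okchar}.

\begin{lemma}\label{lemunisolvent}
Let $c_{ij}$, for $1\leq i\leq n$ and $0\leq j\leq d$, be elements of a field with $c_{ij}\neq c_{i'j'}$ whenever $i\geq i'$ and $j<j'$. If $P\in\Lambda^d_n$ vanishes at $(c_{1,\mu_1},\ldots,c_{n,\mu_n})$ for all $\mu\subset d^n$, then $P=0$.
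\end{lemma}
\begin{proof}
The cases $n=0$ and $d=0$ are trivial. By induction on $n$, the points with $\mu_n=0$ show that $P$ vanishes for $z_n=c_{n0}$. The quotient $P/\ell_{c_{n0}}$ vanishes at the points with $\mu_n\geq1$, so it is zero by induction on $d$.
\end{proof}

\subsection{Cross-ratios and conics}

Our cross-ratio is
\begin{equation}\label{eqcr}
[z,w;z',w']=\frac{(z-z')(w-w')}{(z-w')(w-z')}=1+\frac{(z-w)(z'-w')}{(z-w')(w-z')}.
\end{equation}
Let $\mathcal Q$ be the space of polynomials in $T$ of degree at most two. It carries the nondegenerate symmetric form $\langle g,h\rangle=g'h'-gh''-g''h$. This expression is independent of $T$, and evaluating it at $T=\xi$ gives
\begin{equation}\label{eqtangent}
\langle g,(T-\xi)^2\rangle=-2g(\xi),\qquad\qquad \langle g,h\rangle=g'(\xi)h'(\xi)\quad\text{if } g(\xi)=h(\xi)=0.
\end{equation}
For $z\neq w$ put $e(z,w)=(T-z)(T-w)/(z-w)$, with the limiting values $e(z,\infty)=-e(\infty,z)=T-z$. Then
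\begin{equation}\label{eqinner}
\langle e(z,w),e(z',w')\rangle=\frac{1+r}{1-r},\qquad r=[z,w;z',w']\in\PP^1\setminus\{1\}.
\end{equation}

We identify the unordered pair $\{z,w\}$ with the point $e(z,w)$ of the projective plane $\PP(\mathcal Q)$. A \emph{conic} is a nonzero quadratic form on $\mathcal Q$, up to scalars. The line through two distinct pairs $\{z,w\}$ and $\{w,z'\}$ consists of the pairs containing $w$. If two different conics have five or more common points, then all but at most one of these points are collinear. This gives the following.

\begin{lemma}\label{lemconics}
Two conics which have two disjoint non-collinear triples of points in common are equal.
\end{lemma}

\subsection{Curves of genus one}\label{secgroups}

We use five kinds of groups $G$. Each comes with a map $\varphi:G\to\PP^1$ and an element $\kappa$ such that $2\kappa=0$ and $\varphi(\kappa-z)=\varphi(z)$.
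\[
\begin{array}{c|ccccc}
G & \text{elliptic curve} & \CC^* & \CC & \CC^*\times\ZZ/2 & \CC\times\ZZ/2\\ \hline
\varphi & \wp(z) & z+z^{-1} & z^2 & z^{(-1)^\epsilon} & (-1)^\epsilon z\\
\kappa & 0 & 1 & 0 & (1,1) & (0,1)\\
\text{Kodaira type} & I_0 & I_1 & II & I_2 & III
\end{array}
\]
When the kind is not specified we write $G$ additively. In the last two cases $\epsilon:G\to\ZZ/2$ denotes the second coordinate.

\section{Bigrids and interpolation functions}\label{secbigrids}

In this section we recall the definitions of \cite[Section 2]{RainsBCn} and state the main theorem.

A \emph{bigrid} of shape $m^n$ consists of \emph{nodes} $a_{ij}\in\PP^1$ and \emph{poles} $b_{ij}\in\PP^1$, for $1\leq i\leq n$ and $1\leq j\leq m$. In \cite{RainsBCn} these are $\gamma(0,i,j-1)$ and $\gamma(1,i,j)$. We let $a_{i,m+1}$ and $b_{i0}$ be indeterminates, and for $\mu\subset m^n$ we set
\[
a(\mu)=(a_{1,\mu_1+1},\ldots,a_{n,\mu_n+1}),\qquad b(\mu)=(b_{1,\mu_1},\ldots,b_{n,\mu_n}).
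\]

\begin{definition}
An interpolation polynomial of index $\lambda$ is a nonzero $P_\lambda\in\Lambda^m_n$ such that
\[
P_\lambda(a(\mu))=0\ \text{ unless }\mu\supset\lambda,\qquad P_\lambda(b(\mu))=0\ \text{ unless }\mu\subset\lambda.
\]
The bigrid is \emph{perfect} if such a polynomial exists for every $\lambda\subset m^n$. It is \emph{nondegenerate} if
\begin{itemize}
\item[(N1)] $a_{ij}\neq a_{i'j'}$ and $b_{ij}\neq b_{i'j'}$ whenever $i\geq i'$ and $j<j'$;
\item[(N2)] no node equals a pole.
\end{itemize}
\end{definition}

The interpolation functions are the ratios $P_\lambda/P_0$, where $P_0=\prod_j\ell_{b_{1j}}$. Condition (N1) is Okounkov's nondegeneracy condition for each of the two arrays. Both properties in the definition are preserved by the \emph{rotation}
\[
(a_{ij},b_{ij})\mapsto(b_{n+1-i,m+1-j},\,a_{n+1-i,m+1-j}),
\]
which replaces partitions by their complements in $m^n$. Being perfect means that certain homogeneous linear systems have nonzero solutions, so it is a closed condition.

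\begin{definition}
A bigrid is \emph{monomial} if $a_{ij}$ and $b_{ij}$ depend only on $j$, and \emph{Schur} if they depend only on $j-i$. It is \emph{of genus one} if, after a M\"obius transformation,
\[
a_{ij}=\varphi(a+jq-it),\qquad b_{ij}=\varphi(b+jq-it)
\]
for one of the groups $G$ of Section \ref{secgroups} and some $a,b,q,t\in G$. If $G$ is an elliptic curve we call the bigrid \emph{elliptic}.
\end{definition}

For an elliptic bigrid the ratios $P_\lambda/P_0$ are, up to normalization, the functions $R^{*(n)}_\lambda$.

\begin{theorem}\label{thmmain}
Let $n\geq2$ and $m\geq5$. A nondegenerate bigrid of shape $m^n$ is perfect if and only if it is monomial, Schur, or of genus one.
\end{theorem}

The new part is the necessity. Monomial, Schur and elliptic bigrids are perfect by \cite[Sections 2, 3 and 7]{RainsBCn}, and the other bigrids of genus one are limits of elliptic ones. Indeed, put $\theta(z)=\prod_{k\geq0}(1-p^kz)(1-p^{k+1}/z)$. The function
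\[
\frac{\theta(z/\alpha)\,\theta(c/\alpha z)}{\theta(z/\beta)\,\theta(c/\beta z)}
\]
has degree two on $\CC^*/p^{\ZZ}$. For $c=1$ it tends to a M\"obius transform of $z+z^{-1}$ as $p\to0$. For $c=p^{1/2}$ its value at $zp^{\epsilon/2}$ tends to a M\"obius transform of $z^{(-1)^\epsilon}$, and the transformation does not depend on $\epsilon$. The two additive cases follow on putting $z=e^{h\zeta}$ and letting $h\to0$.

We need the following truncation property. It is also found in \cite[Section 2]{RainsBCn}; we include the short proof.

\begin{lemma}\label{lemtrunc}
For a nondegenerate bigrid, any interpolation polynomial satisfies $P_\lambda(a(\lambda))\neq0$ and $P_\lambda(b(\lambda))\neq0$. If the bigrid is perfect, then so is its restriction to any set of consecutive rows and consecutive columns.
\end{lemma}
\begin{proof}
Suppose $\lambda_n\geq1$. By Lemma \ref{lemunisolvent}, $P_\lambda$ vanishes for $z_n=a_{n1}$. The factor $\ell_{a_{n1}}$ is nonzero at every $b(\mu)$, and at $a(\mu)$ for $\mu_n\geq1$. Hence $P_\lambda/\ell_{a_{n1}}$ is an interpolation polynomial of index $\lambda-1^n$ for the bigrid without its first column.

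Suppose $\lambda_n=0$. Setting $z_n=a_{n1}$ in $P_\lambda$ gives a polynomial which satisfies the conditions of index $\lambda$ for the bigrid without its last row. It is nonzero. Otherwise $P_\lambda/\ell_{a_{n1}}\in\Lambda^{m-1}_n$ would vanish at all $b(\mu)$ with $\mu_n\geq1$, contrary to Lemma \ref{lemunisolvent}.

Thus we may remove the first column or the last row, and $P_\lambda(a(\lambda))\neq0$ follows by induction on $m+n$. The remaining claims follow by rotation.
\end{proof}

From now until the end of the proof of Theorem \ref{thmmain} we fix a nondegenerate perfect bigrid with $n\geq2$ and $m\geq5$. We call the pairs $\{a_{ij},a_{i,j+1}\}$ and $\{b_{ij},b_{i,j+1}\}$ the \emph{edges} of row $i$. The restriction to rows $i$ and $i+1$ is the \emph{strip} $S_i$.

\section{Bigrids with two rows}\label{secstrips}

The goal of this section is to show that a strip is monomial, is Schur, or has all its edges on a conic. We write $x_j,u_j$ for the nodes and poles in its upper row, and $y_j,v_j$ for those in its lower row. Apply Lemma \ref{lemtrunc} to an interval $J$ of $k$ columns and the partition $(k,0)$. This gives a nonzero $P_J\in\Lambda^k_2$ with
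\begin{equation}\label{eqvanish}
P_J(x_j,y_i)=P_J(v_i,u_j)=0\qquad(i,j\in J,\ i\leq j).
\end{equation}
We only use nondegeneracy and the existence of these polynomials. Both are preserved by passing to an interval of columns, and by
\begin{itemize}
\item the \emph{exchange} $x_j\leftrightarrow u_j$, $y_j\leftrightarrow v_j$;
\item the \emph{reversal} $x_j\leftrightarrow y_{m+1-j}$, $u_j\leftrightarrow v_{m+1-j}$.
\end{itemize}

\subsection{An expansion}

Write $P_k=P_{\{1,\ldots,k\}}$, and put
\[
U_j(z,w)=(z-v_j)(w-y_j),\qquad V_j(z,w)=(z-x_j)(w-u_j).
\]

\begin{lemma}\label{lemexpansion}
There are constants $c_l$, depending on $k$ and with $c_0\neq0$, such that
\[
P_k=\sum_{l=0}^kc_l\,U_1\cdots U_l\,V_{l+1}\cdots V_k.
\]
\end{lemma}
\begin{proof}
We expand any polynomial $P$ of bidegree at most $(k,k)$ satisfying \eqref{eqvanish}, symmetric or not. Since $P(z,y_1)$ vanishes at $x_1,\ldots,x_k$, there is a $c_0$ such that $P-c_0V_1\cdots V_k$ vanishes for $w=y_1$. On the line $z=v_1$ this difference has the $k+1$ zeros $y_1,u_1,\ldots,u_k$. So it is divisible by $U_1$. The quotient satisfies \eqref{eqvanish} for $\{2,\ldots,k\}$, and the expansion follows by induction.

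If $c_0=0$ for $P=P_k$, then $P_k/\ell_{y_1}\in\Lambda^{k-1}_2$ vanishes at all $(v_i,u_j)$ with $i\leq j$. This contradicts Lemma \ref{lemunisolvent}.
\end{proof}

We normalize $c_0=1$ and write $\xi_k$ for the coefficient $c_1$ of $P_k$. We also set
\[
\xi_0=0,\qquad W_k=V_1+\xi_kU_1.
\]
For $k\geq1$ we have $P_k=W_kV_2\cdots V_k$ on the four lines $w=y_1$, $w=y_2$, $z=v_1$ and $z=v_2$. The symmetry of $P_k$ at $(y_1,y_2)$ and at $(v_2,v_1)$ therefore gives, for $k\geq1$,
\begin{equation}\label{eqW}
W_k(y_1,y_2)=V_1(y_2,y_1)\prod_{j=2}^k[y_2,y_1;x_j,u_j],\qquad
W_k(v_2,v_1)=V_1(v_1,v_2)\prod_{j=2}^k[v_1,v_2;x_j,u_j].
\end{equation}
The left hand sides are nonconstant affine functions of $\xi_k$. The cross-ratios are finite and different from $1$. Moreover $V_1(y_2,y_1)-V_1(y_1,y_2)=(y_2-y_1)(x_1-u_1)\neq0$. Hence $\xi_1\neq\xi_0$, and
\begin{equation}\label{eqxi}
\begin{aligned}
\xi_2=\xi_1&\iff y_2=x_1\iff v_2=u_1,\\
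\xi_k=\xi_{k-1}&\iff y_2\in\{x_1,x_2\}\iff v_2\in\{u_1,u_2\}\qquad(k\geq3).
\end{aligned}
\end{equation}

Next consider the line $w=y_3$. For $k\geq2$ we have $P_k(z,y_3)=G_k(z)\,(V_3\cdots V_k)(z,y_3)$, where
\[
G_k(z)=(W_kV_2+c_2U_1U_2)(z,y_3).
\]
For $k=0,1$ we define $G_k$ by the same formula with $c_2=0$. The symmetry of $P_k$ at $(y_h,y_3)$ gives
\begin{equation}\label{eqG}
G_k(y_h)=(W_kV_2)(y_3,y_h)\prod_{j=3}^k[y_3,y_h;x_j,u_j]\qquad(h=1,2;\ k\geq2).
\end{equation}
To eliminate $c_2$ we use the functional
\[
\delta(g)=\frac{g(y_1)}{(y_1-v_1)(y_1-v_2)}-\frac{g(y_2)}{(y_2-v_1)(y_2-v_2)}.
\]
It annihilates $(U_1U_2)(z,y_3)$. So $\delta(G_k)=L(\xi_k)$ for an affine function $L$ independent of $k$. The slope of $L$ is
\[
(y_3-y_1)(y_3-u_2)\left(\frac{y_1-x_2}{y_1-v_2}-\frac{y_2-x_2}{y_2-v_2}\right),
\]
which is nonzero.

\subsection{Monomial and Schur strips}

We show that a single coincidence between the two rows spreads along the strip.

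\begin{proposition}\label{propspread}
If $y_{j+1}=x_j$ or $v_{j+1}=u_j$ for some $j$, then the strip is Schur. If $x_j=y_j$ or $u_j=v_j$ for some $1<j<m$, then it is monomial.
\end{proposition}
\begin{proof}
By \eqref{eqxi}, applied to intervals, $y_{j+1}=x_j$ is equivalent to $v_{j+1}=u_j$. Suppose $y_3=x_2$. Then \eqref{eqG} gives $L(\xi_2)=L(\xi_3)=0$, so $\xi_2=\xi_3$ and $y_2\in\{x_1,x_2\}$. As $y_2\neq y_3$, we get $y_2=x_1$. Thus the equation $y_{j+1}=x_j$ spreads to the left, and by reversal to the right. This proves the first claim.

Under the hypothesis of the second claim the strip is not Schur, by (N1). So $y_{j+1}\neq x_j$ and $v_{j+1}\neq u_j$ for all $j$. By \eqref{eqxi}, the conditions $x_j=y_j$ and $u_j=v_j$ are then equivalent for $1<j<m$. Suppose $y_3=x_3$. Then \eqref{eqG} gives $\xi_3=\xi_4$, whence $y_2=x_2$. Thus $x_j=y_j$ implies $x_{j-1}=y_{j-1}$ for $3\leq j\leq m-1$. By reversal it implies $x_{j+1}=y_{j+1}$ for $2\leq j\leq m-2$. Hence the two rows agree in all columns $1<j<m$.

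Now $G_3(y_1)=G_3(y_2)=0$ by \eqref{eqG}. Since $V_2(y_2,y_3)=0$, the second equation gives $c_2=0$, and then the first gives $W_3(y_1,y_3)=0$. Also $W_3(y_1,y_2)=0$ by \eqref{eqW}. So $W_3(y_1,w)$ vanishes identically, and $w=y_1$ gives $x_1=y_1$. Exchange and reversal give $u_1=v_1$, $x_m=y_m$ and $u_m=v_m$.
\end{proof}

\subsection{The conic}

\begin{proposition}\label{propconic}
If a strip is neither monomial nor Schur, then all its edges lie on one conic.
\end{proposition}
\begin{proof}
By Proposition \ref{propspread} we have $y_2\notin\{x_1,x_2\}$ and $y_3\notin\{x_2,x_3\}$, and likewise for the poles. In particular $\xi_k\neq\xi_{k-1}$ for all $k$. By \eqref{eqW} there are constants $\eta_1,\eta_2$ such that
\begin{equation}\label{eqtwocr}
[y_2,y_1;x_k,u_k]=[\eta_1,\infty;\xi_k,\xi_{k-1}],\qquad[v_1,v_2;x_k,u_k]=[\eta_2,\infty;\xi_k,\xi_{k-1}]\qquad(1\leq k\leq m).
\end{equation}
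We look for a third relation of this kind. Put $\gamma_k=[y_3,y_2;x_k,u_k]$. This is finite, different from $1$, and nonzero for $k\geq2$. Define $\sigma_0,\ldots,\sigma_m$ by $\sigma_2=1$ and $\sigma_{k-1}=\gamma_k\sigma_k$. Then for $0\leq k\leq m$
\[
\sigma_kG_k(y_2)=(W_kV_2)(y_3,y_2),\qquad
\sigma_kG_k(y_1)=\frac{(V_1V_2)(y_3,y_1)}{(V_1V_2)(y_2,y_1)}\,(W_kV_2)(y_1,y_2).
\]
For $k\geq2$ this follows from \eqref{eqG}, \eqref{eqW} and $[y_3,y_1;x_j,u_j]=\gamma_j[y_2,y_1;x_j,u_j]$. For $k=1$ it follows from the symmetry of $W_1=P_1$, and for $k=0$ from $W_0=V_1$. The right hand sides are affine in $\xi_k$. Applying $\delta$, we find an affine function $M$ such that
\begin{equation}\label{eqLM}
M(\xi_k)=\sigma_kL(\xi_k)\qquad(0\leq k\leq m).
\end{equation}

Consider the following elements of $\mathcal Q$:
\[
f_1=e(y_2,y_1),\qquad f_2=e(v_1,v_2),\qquad f_3=e(y_3,y_2),\qquad f_4=e(v_3,v_2),\qquad e_k=e(x_k,u_k).
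\]
Both $f_1,f_2,f_3$ and $f_1,f_2,f_4$ are bases. Also $e_k+e_{k+1}\neq0$, since $x_{k+1}\neq u_k$. If $g$ is one of the upper edges $e(x_k,x_{k+1})$ and $e(u_{k+1},u_k)$, then \eqref{eqtangent} gives
\begin{equation}\label{eqedge}
\langle g,e_k\rangle=1,\qquad\langle g,e_k+e_{k+1}\rangle=0.
\end{equation}
We claim that some conic contains all upper edges, as well as $f_1$, $f_2$, and at least one of $f_3$, $f_4$.

\emph{Case 1: $M/L$ is not constant, for the strip or for its exchange.} We may assume the former. Then $M/L$ is a M\"obius transformation sending $\xi_k$ to $\sigma_k$. If $\eta_3$ is its pole and $\eta_4$ its zero, then $\gamma_k=[\eta_3,\eta_4;\xi_k,\xi_{k-1}]$. Define a linear map $\Theta:\mathcal Q\to\mathcal Q$ by
\[
\Theta f_1=e(\eta_1,\infty),\qquad\Theta f_2=e(\eta_2,\infty),\qquad\Theta f_3=e(\eta_3,\eta_4).
\]
By \eqref{eqinner}, our three equalities of cross-ratios say that
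\begin{equation}\label{eqTheta}
\langle g,e_k\rangle=\langle\Theta g,e(\xi_k,\xi_{k-1})\rangle\qquad(g\in\mathcal Q,\ 1\leq k\leq m).
\end{equation}
We take the quadratic form
\[
F(g)=\langle\Theta g,\Theta g\rangle-\langle g,g\rangle.
\]
It vanishes at $f_1$, $f_2$ and $f_3$. It is nonzero, because $\langle\Theta f_1,\Theta f_2\rangle=1$, whereas $\langle f_1,f_2\rangle\neq1$ by \eqref{eqinner} and (N2).

Let $g$ be as in \eqref{eqedge}. The polynomial $e(\xi_k,\xi_{k-1})+e(\xi_{k+1},\xi_k)$ has a double zero at $\xi_k$. By \eqref{eqTheta} it is nonzero and orthogonal to $\Theta g$. So $\Theta g$ vanishes at $\xi_k$, by \eqref{eqtangent}. Its derivative there is $\langle\Theta g,e(\xi_k,\xi_{k-1})\rangle=1$. Hence $\langle\Theta g,\Theta g\rangle=1=\langle g,g\rangle$, which proves the claim in this case.

\emph{Case 2: $M/L$ is constant, both for the strip and for its exchange.} Say $M=cL$. By \eqref{eqLM}, for each $k$ we have $L(\xi_k)=0$ or $\sigma_k=c$. Neither equation can hold for two consecutive $k$, so they alternate. Thus for $1\leq k<m$ of one parity we have $\xi_{k-1}=\xi_{k+1}$, and for the other parity we have $\gamma_k\gamma_{k+1}=1$.

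Inverting the cross-ratio changes the sign of \eqref{eqinner}. So for the first parity $e_k+e_{k+1}$ is orthogonal to $f_1$ and $f_2$, by \eqref{eqtwocr}. For the second parity it is orthogonal to $f_3$, and hence not to both $f_1$ and $f_2$. The same argument for the exchanged strip now shows that for the second parity it is also orthogonal to $f_4$. By \eqref{eqedge}, every upper edge lies on the line $f_1f_2$ or on the line $f_3f_4$. The union of these lines is the required conic.

By reversal there is a second conic. It contains all lower edges, the edges $\{x_{m-1},x_m\}$ and $\{u_{m-1},u_m\}$, and one of $\{x_{m-2},x_{m-1}\}$ and $\{u_{m-2},u_{m-1}\}$. The two conics therefore share a non-collinear triple of lower edges and a non-collinear triple of upper edges. Each edge of the second triple contains $x_{m-1}$ or $u_{m-1}$, and $m-1>3$. So the triples are disjoint by nondegeneracy, and the conics are equal by Lemma \ref{lemconics}.
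\end{proof}

\section{Relations between the rows}\label{secrows}

The conic will show that each row consists of two arithmetic progressions on a curve. In this section we obtain the relations which compare the progressions in different rows. Let $X(i,j;r,k)$ be the statement
\begin{equation}\label{eqX}
[b_{ij},\,b_{i+1,j+1};\,a_{r,k+1},\,a_{r+1,k}]=[b_{i,j+1},\,b_{i+1,j};\,a_{rk},\,a_{r+1,k+1}].
\end{equation}
It relates a $2\times2$ block of poles in $S_i$ to a $2\times2$ block of nodes in $S_r$. Interchanging the letters $a$ and $b$ turns it into $X(r,k;i,j)$. For the rotated bigrid it becomes $X(n-r,m-k;n-i,m-j)$.

We first express this relation as a collinearity. Write $u_j=b_{ij}$ and $v_j=b_{i+1,j}$, and put $R_j=\ell_{v_j}/\ell_{u_j}$. Assume $u_j\neq v_j$ and $u_{j+1}\neq v_{j+1}$. Consider three points which differ only in two coordinates, where they take the values
\[
(a_{rk},a_{r+1,k}),\qquad(a_{r,k+1},a_{r+1,k}),\qquad(a_{r,k+1},a_{r+1,k+1}),
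\]
all other coordinates being nodes. Then
\begin{equation}\label{eqcollinear}
X(i,j;r,k)\text{ holds}\iff\text{the values of $(1/R_j,R_{j+1})$ at the three points are collinear.}
\end{equation}
Indeed, change a coordinate of the middle point from $\alpha$ to $\beta$. This multiplies $1/R_j$ by $[u_j,v_j;\beta,\alpha]$ and $R_{j+1}$ by $[v_{j+1},u_{j+1};\beta,\alpha]$. By \eqref{eqcr} the slope of the resulting chord is a nonzero constant times
\[
\frac{(u_j-\alpha)(v_j-\beta)}{(v_{j+1}-\alpha)(u_{j+1}-\beta)}.
\]
Equality of the slopes for $(\alpha,\beta)=(a_{r,k+1},a_{rk})$ and $(a_{r+1,k},a_{r+1,k+1})$ is exactly \eqref{eqX}.

\begin{lemma}\label{lemrows}
Let $1\leq i\leq r<n$, and suppose $S_i$ and $S_r$ are not both monomial. Then $X(i,j;r,k)$ holds for some pair of columns with $j=k$, and for some pair with $j=k+1$.
\end{lemma}
\begin{proof}
By rotation we may assume that $S_i$ is not monomial. Then $v_j\neq u_{j'}$ for $2\leq j\leq j'\leq4$, by Proposition \ref{propspread} and (N1). For $d=2,3$ restrict the bigrid to rows $i,\ldots,n$ and columns $2,\ldots,d+1$. Let $P$ be the interpolation polynomial of index $(d,0,\ldots,0)$. It vanishes whenever two of its variables equal $v_j$ and $u_{j'}$ with $j\leq j'$.

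Setting one variable equal to $v_2$ therefore gives a multiple of $\ell_{u_2}\cdots\ell_{u_{d+1}}$. We subtract a multiple of this product from $P$, divide by $\ell_{v_2}$, and repeat. The result is
\[
P=\sum_{l=0}^dc_l\,\ell_{v_2}\cdots\ell_{v_{l+1}}\,\ell_{u_{l+2}}\cdots\ell_{u_{d+1}}.
\]
Here $c_0c_d\neq0$. Otherwise $P/\ell_{v_2}$ or $P/\ell_{u_{d+1}}$ would be a polynomial of degree $d-1$ vanishing at all $a(\mu)$ with $\mu_1<d$, contrary to Lemma \ref{lemunisolvent}.

Both polynomials vanish at the points $a(1^s)$ of the restricted bigrid. At all these points we thus have
\[
c_0/R_2+c_1+c_2R_3=0,\qquad c'_0/R_2+c'_1+c'_2R_3+c'_3R_3R_4=0,
\]
with $c_0c'_3\neq0$. The first equation is a nontrivial affine relation between $1/R_2$ and $R_3$. Eliminating $1/R_2$ and dividing by $R_3$ gives one between $1/R_3$ and $R_4$. By \eqref{eqcollinear} we obtain $X(i,2;r,2)$ and $X(i,3;r,2)$.
\end{proof}

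In one degenerate case we also need a relation with the poles below the nodes. It comes from an argument of Cayley--Bacharach type.

\begin{lemma}\label{lemCB}
If $i+2\leq n$ and $S_i$ is not monomial, then $X(i+1,2;i,2)$ holds.
\end{lemma}
\begin{proof}
Restrict to rows $i,i+1,i+2$ and columns $2,3$. In this bigrid put $A_s=a(1^s)$ and $B_s=b(2^s1^{3-s})$ for $0\leq s\leq3$. By Lemma \ref{lemtrunc}, the matrices $P_\lambda(a(\mu))$ and $P_\lambda(b(\mu))$ are triangular for inclusion, with nonzero diagonal. So the $P_\lambda$ form a basis of $\Lambda^2_3$. The coefficient of $P_{1^3}$ in a polynomial $P$ is a combination of its values at the $A_s$, and also of its values at the $B_s$. That is,
\[
\sum_sd_sP(A_s)=\sum_sd'_sP(B_s)\qquad(P\in\Lambda^2_3),
\]
with $d_3\neq0$. The polynomial $\ell_{a_{i+2,2}}\ell_{b_{i+2,2}}$ vanishes at $A_s$ and $B_s$ for $s<3$, but not at $A_3$. Hence $d'_3\neq0$.

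Put $\tilde R_j=\ell_{a_{i+1,j}}/\ell_{a_{ij}}$. The previous proof gave $X(i,2;i,2)$. By \eqref{eqcollinear}, with $a$ and $b$ interchanged, the values of $(1/\tilde R_2,\tilde R_3)$ at $B_0,B_1,B_2$ lie on a line. After clearing denominators, the equation of this line is a combination of
\[
\ell_{a_{i2}}\ell_{a_{i3}},\qquad\ell_{a_{i+1,2}}\ell_{a_{i3}},\qquad\ell_{a_{i+1,2}}\ell_{a_{i+1,3}}.
\]
Each of these vanishes at all four $A_s$, so the combination also vanishes at $B_3$. Thus the values at $B_1,B_2,B_3$ are collinear, which is $X(i+1,2;i,2)$.
\end{proof}

\section{The classification}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose first that some strip is Schur; it is then not monomial. Let $i\leq r$, with one of $S_i$ and $S_r$ Schur, and apply Lemma \ref{lemrows}. By \eqref{eqcr} and (N1), the left hand side of \eqref{eqX} equals $1$ if and only if $b_{ij}=b_{i+1,j+1}$. The right hand side equals $1$ if and only if $a_{rk}=a_{r+1,k+1}$. So both strips are Schur, by Proposition \ref{propspread}. Hence the bigrid is Schur.

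We may now assume that no strip is Schur and that not all strips are monomial. By Lemma \ref{lemconics} the edges of a single row lie on at most one conic. (Take the first two node edges with the first pole edge, and the last two pole edges with the last node edge.) The two rows of a monomial strip coincide. So Proposition \ref{propconic} shows that all edges of the bigrid lie on one conic.

By Proposition \ref{propcurve}, after a M\"obius transformation there are a group $G$ and elements $q,z_i,w_i\in G$ such that
\[
a_{ij}=\varphi(z_i+jq),\qquad b_{ij}=\varphi(w_i+jq).
\]
Put $s_i=z_i-z_{i+1}$ and $t_i=w_i-w_{i+1}$. We must show that all $s_i$ and $t_i$ can be taken equal.

Write $\pi(z)=(\varphi(z),\varphi(z+q))$. No strip is Schur, so the four arguments on either side of \eqref{eqX} are distinct. Thus $X(i,j;r,k)$ says that the four distinct points
\[
\pi(w_i+jq),\qquad\pi(\kappa-w_{i+1}-(j+1)q),\qquad\pi(\kappa-z_r-(k+1)q),\qquad\pi(z_{r+1}+kq)
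\]
lie on the graph of a M\"obius transformation. The four arguments of $\pi$ add up to $t_i-s_r-2q$. By Proposition \ref{propcurve} we get $t_i=s_r$, unless $G$ is disconnected and all four lie in the same component. This exception means that
\begin{equation}\label{eqexception}
\epsilon(t_i)=\epsilon(s_r)=1+\epsilon(q),\qquad\epsilon(w_i)+\epsilon(z_{r+1})=(j-k)\epsilon(q).
\end{equation}

Let $i\leq r$. If $S_i$ and $S_r$ are both monomial, then $t_i=s_r=0$. Otherwise Lemma \ref{lemrows} provides both parities of $j-k$. So $t_i=s_r$, unless $G$ is disconnected, $\epsilon(q)=0$ and $\epsilon(t_i)=\epsilon(s_r)=1$. In particular, for disconnected $G$ all $s_i$ and $t_i$ lie in the same component. The theorem follows, except when $\epsilon(q)=0$ and $\epsilon(s_i)=\epsilon(t_i)=1$ for all $i$.

In this remaining case no strip is monomial. Put $\nu=\epsilon(z_1)+\epsilon(w_1)$. Condition \eqref{eqexception} fails when $r-i\equiv\nu\pmod 2$. By Lemmas \ref{lemrows} and \ref{lemCB} we get, whenever the indices are in range,
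\[
t_i=s_i,\quad t_i=s_{i+2}\quad\text{if }\nu=0,\qquad\qquad t_i=s_{i+1},\quad t_{i+1}=s_i\quad\text{if }\nu=1.
\]
In both cases there are $\tau_0,\tau_1$ with $\epsilon(\tau_0)=\epsilon(\tau_1)=1$, such that $s_i=\tau_{\epsilon(z_i)}$ and $t_i=\tau_{\epsilon(w_i)}$.

Take $c$ in the identity component of $G$. The substitution $z\mapsto z+(-1)^{\epsilon(z)}c$ commutes with adding $q$, and changes $\varphi$ by a M\"obius transformation. It replaces $(\tau_0,\tau_1)$ by $(\tau_0+2c,\tau_1-2c)$. As the identity component is divisible, we can arrange that $\tau_0=\tau_1$.
\end{proof}

The classification also determines all nondegenerate limits of the elliptic family, however the curve, the parameters and the coordinate on $\PP^1$ are made to vary.

\begin{corollary}
Let $n\geq2$ and $m\geq5$. The nondegenerate limits of elliptic bigrids are exactly the nondegenerate bigrids of genus one. The variety of nondegenerate perfect bigrids of shape $m^n$ has exactly three irreducible components: the monomial bigrids, the Schur bigrids, and the bigrids of genus one.
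\end{corollary}
\begin{proof}
The edges of an elliptic bigrid lie on a conic, by the addition theorem for $\wp$. This is a closed condition, so it holds for any limit, and the limit is perfect. If a nondegenerate limit is monomial or Schur, then Proposition \ref{propcurve} shows that it is of genus one, with $t=0$ or $t=q$. Otherwise Theorem \ref{thmmain} applies. The converse was shown in Section \ref{secbigrids}.

The three families are therefore closed and irreducible. The first two are disjoint and have dimensions $2m$ and $2(m+n-1)$. The third has dimension at most $8$, and its generic member is neither monomial nor Schur. So none of the three contains another.
\end{proof}

Among the limits in \cite[Appendix A]{vdBR}, the vertex $V$ has $G=\CC^*$. The edges $E1$ and $E2$ have $G=\CC^*\times\ZZ/2$ and $\epsilon(q)=\epsilon(t)=0$, with $\epsilon(a-b)=1$ and $\epsilon(a-b)=0$ respectively. In the other limits listed there, including Okounkov's polynomials, the nodes or the poles of a row collide, so that (N1) fails.

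\section{Interlacing bigrids}\label{secinterlacing}

In this section we allow nodes to be poles. The Cauchy bigrids of \cite{RainsBCn} are defined by $a_{ij}=b_{i+1,j}$, and the delta bigrids by $a_{i,j+1}=b_{ij}$. We call a bigrid \emph{interlacing} if
\[
a_{i,j+1}=b_{i+1,j}\qquad(1\leq i<n,\ 1\leq j<m).
\]
Equivalently, $a_{ij}=g_{i,j-1}$ and $b_{ij}=g_{i-1,j}$ for an arbitrary array $g_{ij}$ with $0\leq i\leq n$ and $0\leq j\leq m$. The entries $g_{00}$ and $g_{nm}$ do not occur in the bigrid.

For $\lambda\subset m^n$ put $\lambda'_0=n$ and $\lambda'_{m+1}=0$. For $0\leq j\leq m$ let $I_j=\{i:\lambda'_{j+1}\leq i\leq\lambda'_j\}$. There are $n+m+1$ pairs $(i,j)$ with $i\in I_j$.

\begin{theorem}\label{thminterlacing}
Every interlacing bigrid is perfect. If the $g_{ij}$ are distinct, then $P_\lambda$ can be taken to be the determinant of the square matrix with rows
\[
\bigl(1,\ g_{ij},\ \ldots,\ g_{ij}^n,\ \delta_{j1}\ell_{g_{ij}},\ \ldots,\ \delta_{jm}\ell_{g_{ij}}\bigr),\qquad 0\leq j\leq m,\ i\in I_j.
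\]
\end{theorem}
\begin{proof}
Being perfect is a closed condition, so we may assume that the $g_{ij}$ are distinct. The determinant $D$ lies in $\Lambda^m_n$. Let $\Pi_j$ be the set of points having all $g_{ij}$ with $i\in I_j$ among their coordinates. On $\Pi_j$ with $j\geq1$ one column of the matrix vanishes. On $\Pi_0$ the last $m$ columns add up to the column with entries $\ell_{g_{ij}}$, which is a combination of the first $n+1$ columns. So $D$ vanishes on every $\Pi_j$.

If $\mu\not\supset\lambda$, take the smallest $j$ with $\mu'_{j+1}<\lambda'_{j+1}$. Then $j<m$ and $\mu'_j\geq\lambda'_j$. So $\mu_i=j$ for all $i\in I_j$, and $a(\mu)\in\Pi_j$. If $\mu\not\subset\lambda$, take the largest $j$ with $\mu'_j>\lambda'_j$. Then $j>0$ and $\mu'_{j+1}\leq\lambda'_{j+1}$. So $\mu_{i+1}=j$ for all $i\in I_j$, and $b(\mu)\in\Pi_j$.

It remains to show that $D\neq0$. Mark one row $(i,j)$ for each $j$, and let $z_1,\ldots,z_n$ be the values $g_{ij}$ of the $n$ unmarked rows. At this point each of the last $m$ columns has exactly one nonzero entry. So $D$ is a nonzero multiple of a Vandermonde determinant in $n+1$ distinct points.
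\end{proof}

Generic interlacing bigrids are regular in the sense of \cite{RainsBCn}, and they depend on $mn+m+n-1$ parameters. The Cauchy and delta families have $mn+m$ and $mn+n$ parameters. For $n\geq2$ and $m\geq5$ the interlacing family is thus larger than each of the five families of \cite{RainsBCn}, and is not contained in their closure.

There are still other examples when (N2) fails. For $n=2$ take arbitrary $c_0,\ldots,c_m$, and put $x_j=-u_j=c_j$ and $y_j=-v_j=-c_{j-1}$. With $C(T)=\prod_{j=r-1}^s(T-c_j)$, the polynomial
\[
\frac{C(z)C(w)-C(-z)C(-w)}{z+w}
\]
satisfies \eqref{eqvanish} for $J=\{r,\ldots,s\}$. Multiplying it by $\prod_{j<r}\ell_{y_j}\prod_{j>s}\ell_{u_j}$ gives the interpolation polynomial of index $(s,r-1)$. We leave the classification without (N2) open.

\appendix

\section{Symmetric biquadratic curves}\label{apA}

The following parametrization is classical for a smooth curve. We give a proof which includes the singular cases.

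\begin{proposition}\label{propcurve}
Suppose a conic contains all edges of a row of a nondegenerate bigrid with $m\geq5$. After a M\"obius transformation there are a group $G$ from Section \ref{secgroups} and an element $q\in G$ with the following properties, where $\pi(z)=(\varphi(z),\varphi(z+q))$.
\begin{enumerate}
\item If $c_1,\ldots,c_m$ are distinct and all $\{c_j,c_{j+1}\}$ lie on the conic, then $c_j=\varphi(z+jq)$ for a unique $z\in G$.
\item If four distinct points $\pi(z_1),\ldots,\pi(z_4)$ lie on the graph of a M\"obius transformation, then either $\sum_hz_h=-2q$, or $G$ is disconnected and all $z_h$ lie in the same component.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma\subset\PP^1\times\PP^1$ be the preimage of the conic, a symmetric curve of bidegree $(2,2)$. Suppose it contains a fiber $\{c\}\times\PP^1$. Then the conic contains the line of pairs through $c$. Either the nodes or the poles of the row avoid $c$, so all their edges lie on the remaining line. This is impossible, as three consecutive edges are not collinear.

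The first projection is therefore a finite double cover of $\PP^1$. It has two distinct points over an interior node of the row, so $\Gamma$ is reduced. We show that $\pi$, for suitable $G$ and $q$, is a bijection onto the smooth locus of $\Gamma$.

Suppose $\Gamma$ is irreducible. It has arithmetic genus one, so it is smooth, nodal or cuspidal. Its smooth locus is an elliptic curve, $\CC^*$ or $\CC$. We can choose the origin and the coordinate on $\PP^1$ so that the first projection is $\varphi$. The interchange of the two factors is a nontrivial involution. Its quotient is an irreducible conic, hence smooth and rational. A translation of order two would have an elliptic or a nodal quotient. So the involution is $z\mapsto-q-z$ for some $q$, and the second projection is $\varphi(z+q)$.

Suppose $\Gamma$ is reducible. It is then the union of the graphs of two different M\"obius transformations $g$ and $h$. By symmetry, either $h=g^{-1}$, or $g^2=h^2=1$. In the second case neither is the identity, since the edges are not all collinear. We conjugate $g$ in the first case, and $gh$ in the second, to a dilation or a translation. This brings the pair to one of the forms
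\[
x\mapsto q^{\pm1}x,\qquad x\mapsto x\pm q,\qquad x\mapsto q^{\pm1}/x,\qquad x\mapsto\pm q-x.
\]
These are parametrized by $\CC^*\times\ZZ/2$ or $\CC\times\ZZ/2$. The shift is $(q,0)$ for the first two forms and $(q,1)$ for the last two.

For (1), each $(c_j,c_{j+1})$ lies in a fiber of one of the two projections which has two distinct points. So it is a smooth point of $\Gamma$. If it equals $\pi(z)$, then $(c_{j+1},c_j)=\pi(\kappa-q-z)$. The other point over $c_{j+1}$ is $\pi(z+q)$, so this is $(c_{j+1},c_{j+2})$. Induction gives (1).

For (2), the graph is defined by a form $A+Bx+Cx'+Dxx'$. On an elliptic curve its intersection with $\Gamma$ is linearly equivalent to $2(0)+2(-q)$, and the claim is Abel's theorem. For $G=\CC^*$ or $\CC$, substituting $\pi(z)$ gives a quartic in $z$. Its roots have product $q^{-2}$, respectively sum $-2q$.

Finally let $G$ be disconnected. If the graph is a component of $\Gamma$, we are in the second alternative. Otherwise it contains exactly two of the four points from each component, and these are the roots of a quadratic. For the four normal forms above, the products or sums of the two pairs of roots are
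\[
\Bigl(\frac{A}{Dq},\frac{D}{Aq}\Bigr),\qquad-q\mp\frac{B+C}{D},\qquad\Bigl(\frac{C}{Bq},\frac{B}{Cq}\Bigr),\qquad-q\pm\frac{B-C}{D}.
\]
In each case the total is $-2q$ in $G$.
\end{proof}

\end{document}
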